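# Two trajectories cross at most once: a short proof of exponential mixing for dispersing billiards with corners and infinite horizon

Claude

*Autonomous unpublished manuscript*

## 1. Results

A *table* is a closed connected domain $\mathcal D\subset\mathbb T^2$ whose complement has finitely many components, the *scatterers*. Its boundary consists of finitely many compact dispersing $C^3$ curves, the *walls*, of curvature $\kappa>0$. Walls meet only at endpoints, the *corners*, two at each corner and without cusps. The free flight $\tau$ may be unbounded.

Let $F$ be the collision map in the usual coordinates $(r,\varphi)$, with invariant probability $d\mu=\mathrm{const}\cdot\cos\varphi\,dr\,d\varphi$. The homogeneity strips are
$$\mathbb H_0=\{|\varphi|<\tfrac\pi2-k_0^{-2}\},\qquad \mathbb H_{\pm k}=\{\tfrac\pi2-k^{-2}<\pm\varphi<\tfrac\pi2-(k+1)^{-2}\},\quad k\ge k_0 .$$
Let $s_+(x,y)$ and $s_-(x,y)$ be the first forward and backward times at which $x,y$ are separated by a singularity or a strip boundary. A function $f$ is *dynamically Hölder* if, for some $\vartheta<1$, $|f(x)-f(y)|$ is $O(\vartheta^{s_+(x,y)})$ on unstable manifolds and $O(\vartheta^{s_-(x,y)})$ on stable manifolds.

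**Theorem A.** *Take any table and any sufficiently large $k_0$. For bounded dynamically Hölder $f,g$, the correlations $\int f\cdot g\circ F^n\,d\mu-\int f\,d\mu\int g\,d\mu$ decay exponentially. Moreover, $n^{-1/2}\sum_{j<n}(f\circ F^j-\int f\,d\mu)$ converges in law to a centred, possibly degenerate, Gaussian.*

The difficulty lies in the following estimate. The *H-components* of $F^mW$ are the curves obtained by cutting at singularities and strip boundaries at every step.

**Theorem B.** *For every table and every $q\in(0,1)$ there are $C$ and $\Lambda>1$ such that, for all $m$ and $k_0$,*
$$\lim_{\delta\to0}\ \sup_{|W|<\delta}\ \sum_V\frac{|F^{-m}V|}{|W|}\left(\frac{|W|}{|V|}\right)^q\le Cm^3\Lambda^{-qm}+C^mk_0^{-q}.$$
*Here $W$ ranges over homogeneous unstable curves and $V$ over the H-components of $F^mW$.*

### Previous results

For smooth scatterers, the central limit theorem is due to Bunimovich, Sinai and Chernov [BSC], and exponential mixing to Young [Y] and Chernov [C]. Chernov also treated corners under a complexity hypothesis, which De Simoi and Tóth [DT] removed for finite horizon.

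For corners together with infinite horizon, the best result and the simplest proof I know are those of Brown and Nándori [BN]; I could not search the later literature. They prove Theorem A if no corner lies on the boundary of a corridor (type D1), or if both of the following hold:

- **(A1)** Each side of each corridor touches $\partial\mathcal D$ at exactly one point.
- **(A2)** If that point is a corner, neither wall is tangent to the corridor there.

Their proof adapts the arguments of [DT] to type D1 and transfers the result through a family of smoothed tables. It then treats three kinds of corridor separately and proves a non-recurrence lemma in five cases.

### What is new

Here both the complexity bound and the non-recurrence of long flights follow from one classical fact: two trajectories reflecting from the same convex arcs cannot cross twice (Lemma 5). The proof needs no classification of corridors, no auxiliary tables, and no result of [BN] or [DT]. It also removes (A1) and (A2), as [BN] expected to be possible.

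Several ideas are borrowed. Counting only non-grazing pieces and choosing $k_0$ after $m$ come from [DT]. The exponent $q$ comes from [CZ]. Its use for corridors, and the idea that long flights do not recur quickly, come from [BN]. Lemma 5 is the billiard form of uniqueness of geodesics in nonpositive curvature; compare [BFK].

Constants $c,C>0$ depend only on the table and $q$. They never depend on $m$, $k_0$, or the threshold $T$ introduced below.

## 2. Standard background

Let $\theta$ be the direction of the outgoing velocity, so that $d\theta=\kappa\,dr+d\varphi$. A curve is *increasing* if $0<d\varphi/dr<\infty$. On such a curve, $\theta$ is a parameter comparable to arclength, and $R=\cos\varphi\,dr/d\theta\in[0,1/\kappa]$ is the radius of the outgoing wave front.

Write a subscript $1$ for values at the next collision. The formula for $DF$ [CM, Ch. 2] says that the cone $dr\,d\varphi\ge0$ is invariant, and that in this cone
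$$\cos\varphi_1|dr_1|=(R+\tau)|d\theta|,\qquad |d\varphi_1|=|d\theta|+\kappa_1|dr_1|. \tag{1}$$
Hence
$$\left|\frac{d\theta_1}{d\theta}\right|=1+\frac{2\kappa_1(R+\tau)}{\cos\varphi_1},\qquad \frac1{R_1}=\frac1{R+\tau}+\frac{2\kappa_1}{\cos\varphi_1}. \tag{2}$$

**Lemma 1** (see [C, §9]). *There are $\varepsilon>0$ and $p$ such that any run of consecutive flights shorter than $\varepsilon$ has fewer than $p$ flights, and at most one collision with $\cos\varphi<\varepsilon$.*

*Proof.* For small $\varepsilon$, the run alternates between the two walls at a corner of interior angle $\gamma<\pi$. Let $\psi_j\in(0,\pi)$ be the angle at the $j$th collision between the velocity and the tangent pointing towards the corner. Then $\psi_{j+1}-\psi_j$ is the angle between two successive tangents, which lies in $[\gamma,\gamma+C\varepsilon]$. This bounds the length of the run. Two collisions $j<l$ with $\cos\varphi=\sin\psi<\varepsilon$ would give $\pi-C\varepsilon<(l-j)\gamma<\pi$, which is impossible for small $\varepsilon$. ∎

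The *unstable cones* are the $DF^p$-images of the cone $dr\,d\varphi\ge0$. Stable cones are defined by time reversal. For some $\Lambda>1$, unstable vectors satisfy
$$\|DF^n\xi\|\ge c\Lambda^n\|\xi\|, \tag{3}$$
$$\|DF\xi\|\ge c\,\frac{1+\tau}{\cos\varphi_1}\|\xi\|. \tag{4}$$
Indeed, (3) follows from (2) and Lemma 1. Estimate (4) is immediate from (2) unless both $\tau$ and $\cos\varphi_1$ are less than $\varepsilon$. In that case, go back to the last flight of length at least $\varepsilon$. There are at most $p$ intervening collisions, all with $\cos\varphi\ge\varepsilon$. The recursion in (2) gives $1/R\le C$, and (4) follows.

I import two results, the same two that [BN] use to pass from their expansion estimate to their main theorem.

**The Chernov–Zhang criterion [CZ].** *Let $\Phi$ be an invertible piecewise $C^2$ map of a compact surface, singular on countably many smooth curves. Assume:*

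- **(H1)** *It is uniformly hyperbolic, with invariant, uniformly transversal stable and unstable cones.*
- **(H2)** *Interior singularity curves of $\Phi$ (of $\Phi^{-1}$) are transversal to the unstable (stable) cones and end on one another or on the boundary. For some $\beta<1$, $\|D_x\Phi\|=O(d^{-\beta})$, where $d$ is the distance from $x$ to the singularities.*
- **(H3)** *There is an invariant class of unstable curves with bounded curvature, Hölder distortion bounds, and absolutely continuous stable holonomies with dynamically Hölder log-Jacobians.*
- **(H4)** *It preserves a mixing SRB measure.*
- **(H5)** *For some $q\in(0,1]$, the left side of Theorem B, formed with the smooth components $V$ of $\Phi W$, is less than $1$.*

*Then bounded dynamically Hölder observables have exponentially decaying correlations and multiple correlations. Consequently they satisfy the central limit theorem (see [CM, Ch. 7]).*

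**Regularity of dispersing billiards** ([BSC], [C, §§6–9], [CM, Chs. 4–6]). *For large $m$, the map $F^m$, with strip boundaries counted as singularities, satisfies (H1)–(H4) with the measure $\mu$.*

From now on, unstable curves belong to the invariant class in (H3). Besides (1)–(4), the proof of Theorem B uses only their standard distortion bound:

**(D)** If $U$ and $FU$ are homogeneous unstable curves, the log-Jacobian of $F$ along $U$ oscillates by $O_{k_0}(|FU|^{1/3})$.

## 3. One flight

Lift the table to the plane, keeping the name $\mathcal D$. A *flight* is a segment in $\mathcal D$ meeting $\partial\mathcal D$ exactly at its endpoints.

Fix $\rho<1/10$ such that every scatterer contains a disc of radius $2\rho$. Cut the walls periodically into open *arcs* of length less than $\rho$, each turning by less than one radian. Call their endpoints *vertices*. If $\nu$ is the normal to an arc $a$ pointing into the table, then
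$$\langle Q-P,\nu(P)\rangle<0\qquad\text{for distinct }P,Q\in\bar a. \tag{5}$$
Thus a ray leaving $a$, or tangent to it, never meets it again. Also, an oriented line hits $\bar a$ from the table side at most once.

For an increasing curve $W$ over an arc $a$, let $W_b$ be the set of its points whose flights end transversally on the arc $b$. Put $t_b=1+\operatorname{dist}(a,b)$, so that $\tau\le t_b\le\tau+1$ on $W_b$.

**Lemma 2.** *$W_b$ is connected.*

*Proof.* The rays issued from $W$ are pairwise disjoint, because $a$ is convex and $\varphi$ increases with $r$. Two flights from $W_b$, together with subarcs of $a$ and $b$, therefore form a Jordan curve in $\mathcal D$. Its interior lies within $\rho$ of a segment. It is too thin to contain a scatterer, so it meets none.

Every intermediate ray enters this region. It cannot leave through $a$ or through the two flights, so it leaves through $b$. It does so transversally, since after a tangency it would remain inside with no exit. ∎

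A half-line in $\mathcal D$ has rational direction, since otherwise it would be dense in the torus. The whole line then lies in $\mathcal D$. Its primitive period $e\in\mathbb Z^2$ is bounded, since its projection is $1/|e|$-dense in the torus. So the set $\Theta$ of directions of such lines is finite.

**Lemma 3.** *There is $t_0$ such that every flight of length $\tau\ge t_0$ and direction $\theta$ satisfies*
$$c/\tau\le\operatorname{dist}(\theta,\Theta)\le C/\tau.$$

*Proof.* Otherwise there are flights $P^iQ^i$ with $\tau_i\to\infty$ and with $\tau_i\operatorname{dist}(\theta_i,\Theta)$ tending to $0$ or $\infty$. After translating and passing to a subsequence, $P^i\to P$ and the flights converge to a half-line in $\mathcal D$. Regard its line $\ell$ as horizontal, with period $e$ pointing forwards.

The flights are not horizontal, since they miss $P^i+e$. Say they rise. The height $h_i$ they gain is comparable to $\tau_i\operatorname{dist}(\theta_i,\Theta)$.

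The translates of a disc inside a scatterer form horizontal rows at most $1$ apart. A flight of small slope cannot get through a row. Hence $h_i$ is bounded, and so $h_i\to0$.

Along a subsequence, either the first half of each flight lies below $\ell$, or the second half lies above it. In the first case, $P^i+e$ is below the flight and $P+e$ is above it. The short piece of $\partial\mathcal D$ joining these points crosses the flight, a contradiction. The second case is symmetric, because modulo $e$ the points $Q^i$ accumulate at a point of $\ell\cap\partial\mathcal D$. ∎

**Lemma 4.** *For every increasing curve $W$ over an arc $a$:*

(a) *for each $n$, at most $C$ arcs have $W_b\neq\emptyset$ and $n\le t_b<n+1$;*

(b) $|W_b|\le Ct_b^{-2}$;

(c) $|FW_b|\le C|W_b|^{1/4}$.

*Proof.* (a) By Lemma 3, all flights from $a$ stay within bounded distance of the finitely many lines through a fixed point of $a$ with directions in $\Theta$.

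(b) We may assume $t_b$ is large. Let $Q$ be the landing point of the flight whose direction is the midpoint of $\theta(W_b)$. Let $e$ be the period of the nearest direction in $\Theta$, and put $Y=Q-e\in\partial\mathcal D$.

For the flight from $W_b$ with direction $\theta$, starting point $P$ and velocity $v$, let $h(\theta)$ be the signed distance from $Y$ to its line. The projection of $Y$ onto that line is interior to the flight, so $h$ never vanishes. Moreover,
$$|h'|=R+\langle Y-P,v\rangle\ge t_b/2.$$
At the midpoint, Lemma 3 gives $|h|\le C/t_b$. Hence $|\theta(W_b)|\le Ct_b^{-2}$.

(c) Let $s$ be the length of the subarc of $b$ that is hit. Since $d\varphi_1/dr_1\ge\min\kappa$, formula (1) and part (b) give
$$cs^2\le\int\cos\varphi_1|dr_1|\le Ct_b|W_b|\le C|W_b|^{1/2}.$$
Finally, $|FW_b|\le C(|W_b|+s)$ by (1). ∎

### Pieces and their types

Let $W$ be an unstable curve over one arc. An *$n$-piece* is a nonempty set of points of $W$ obtained by prescribing the arc and the strip of each of the next $n$ collisions. By Lemma 2, monotonicity of $\varphi$, and induction, every piece is a subcurve.

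Fix a threshold $T$. A step landing on the arc $b$ has type

- $\mathsf G$ (grazing) if it lands outside $\mathbb H_0$;
- $\mathsf L$ (long) if it lands in $\mathbb H_0$ and $t_b>T$;
- $\mathsf S$ (short) if it lands in $\mathbb H_0$ and $t_b\le T$.

Each $n$-piece thus has a type in $\{\mathsf G,\mathsf L,\mathsf S\}^n$.

## 4. Two trajectories cross at most once

A *path along the arcs $a_1,\dots,a_n$* consists of points $P_0,\dots,P_{n+1}$ and unit vectors $v_0,\dots,v_n$ with $P_{j+1}-P_j\in\mathbb R_{\ge0}v_j$. For $1\le j\le n$ we require that $P_j\in\bar a_j$ and that $v_j-v_{j-1}$ be a positive multiple of the normal $\nu$ to $\bar a_j$ at $P_j$.

Legs of length zero are allowed. Therefore a limit of trajectories reflecting from fixed arcs, with collisions in $\mathbb H_0$, is a path, even if it runs into corners.

**Lemma 5.** *Two paths along the same arcs with the same endpoints have the same reflection points.*

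*Proof.* Let $L,L'$ be their lengths. Summation by parts gives
$$L'\ge\sum_{j=0}^n\langle P'_{j+1}-P'_j,v_j\rangle=L+\sum_{j=1}^n\langle P'_j-P_j,\,v_{j-1}-v_j\rangle .$$
If some $P_j'\ne P_j$, then (5) gives $L'>L$. By symmetry also $L>L'$, which is absurd. ∎

We will compare trajectories with their limits. The next lemma describes this comparison for one flight.

**Lemma 6.** *Let flights $f^i$ leave an arc $a$ at points $P^i\to P$ with velocities $v^i\to v$, where $v$ is transversal to $\bar a$ at $P$. Suppose all $P^i$ lie strictly on one side of the line $\ell=P+\mathbb Rv$. Then, for large $i$:*

(a) *If $f^i$ meets $\ell$, it does so ahead of $P$.*

(b) *If the lengths of the flights tend to infinity, $f^i$ meets $\ell$.*

(c) *If the flights avoid $\ell$ and land in $\mathbb H_0$ on a fixed arc $b$, then $b$ is determined by $a$, $P$, $v$ and the side.*

*Proof.* Take Cartesian coordinates $(s,y)$ centred at $P$, with $v=(1,0)$ and $P^i$ in $y>0$. Near $P$, the arc $a$ contains a Lipschitz graph $s=g_a(y)$, $0<y<\eta$, with $g_a(0+)=0$. While $f^i$ stays in the band $0<y<\eta$, the function $s-g_a(y)$ increases from $0$ at a rate tending to $1$. This proves (a).

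In (b), the limiting half-line lies in $\mathcal D$, so it has a period $e$ pointing forwards. The arc $a+e$ contains the graph $s=g_a(y)+|e|$, which blocks the band. A long flight must leave the band before reaching this graph. Its initial height and its slope tend to zero, so it leaves through $y=0$.

In (c), the landing points converge to a point where $\bar b$ meets $\ell$ transversally. After decreasing $\eta$, they lie on a graph $s=g_b(y)$, $0<y<\eta$, contained in $b$. Graphs in distinct arcs are disjoint, hence ordered, and $g_b>g_a$ by the monotonicity above. Suppose another such sequence lands on $b'\ne b$, say with $g_{b'}>g_b$. Its flights stay in the band and run from $a$ to $b'$, so they hit $b$ first. This is a contradiction. ∎

**Lemma 7 (long flights do not recur).** *Given $m$ and $k_0$, there is $T$ such that an $m$-piece with no step $\mathsf G$ has at most one step $\mathsf L$.*

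*Proof.* Otherwise take offending trajectories with $T\to\infty$. Along a subsequence, each of their $m$ flight lengths converges in $[0,\infty]$, and at least two limits are infinite. Choose two such flights with only bounded flights between them.

Let $P_1^i,\dots,P_n^i$ be the collisions between the chosen flights. All are in $\mathbb H_0$. After translating and passing to a subsequence, they lie on fixed arcs $a_1,\dots,a_n$, and all positions and velocities converge. The limit arrives at $P_1$ along a half-line in $\mathcal D$ and leaves $P_n$ along another.

The whole line through the outgoing half-line lies in $\mathcal D$ and is transversal to $\bar a_n$. So $P_n$ is a vertex, and $P_n^i\ne P_n$. Along a subsequence, Lemma 6(a,b) shows that the outgoing flight meets the outgoing half-line. By time reversal, the incoming flight meets the incoming half-line.

Between these two meeting points, the trajectory and its limit are paths along the same arcs with $P_n^i\ne P_n$. This contradicts Lemma 5. ∎

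**Lemma 8 (linear complexity).** *There is $K$, depending only on the table, with the following property. Given $n\ge1$, $k_0$ and $T$, every sufficiently short unstable curve over an arc has at most $2K^2n$ pieces of type $\mathsf S^n$.*

*Proof.* Take curves $W^i$ with $|W^i|\to0$, each having at least $N$ such pieces. We show that $N\le2K^2n$. After translating and passing to a subsequence, the curves lie over one arc, shrink to a point $(P_0,v_0)$, and realize the same $N$ itineraries $(a_1,\dots,a_n)$.

The trajectories with a given itinerary converge to a path $(P_j,v_j)$. Indeed, $P_{j+1}$ must be the unique point where the oriented line $\ell_j=P_j+\mathbb Rv_j$ hits $\bar a_{j+1}$ from the table side. In particular, $(P_j,v_j)$ depends only on the prefix $(a_1,\dots,a_j)$.

*Step 1: each prefix, including the empty one, has at most $K$ continuations by one arc.* The possible points $P_{j+1}$ lie on $\ell_j$, and each belongs to at most two closed arcs. The segment from $P_j$ to the farthest of them lies in $\mathcal D$, so all the others are vertices.

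If no two of these vertices differ by a lattice vector, their number is at most the number of vertices on the torus. Otherwise $\ell_j\subset\mathcal D$, so its direction is in $\Theta$. The approximating flights have length at most $T$ and directions tending to this one. Lemma 3 forces them eventually to be shorter than $t_0$, which again leaves boundedly many arcs.

*Step 2: at most one flight changes side.* For each itinerary and each $i$, choose a trajectory with $P_j^i\ne P_j$ for $1\le j\le n$. This is possible because each collision point moves strictly monotonically along a piece.

For $1\le j<n$ and large $i$, transversality puts both ends of the flight $P_j^iP_{j+1}^i$ off $\ell_j$. Pass to a subsequence on which their sides do not depend on $i$. Say that flight $j$ *crosses* if these sides differ. By Lemma 6(a) and its time reversal, a crossing flight meets the segment $P_jP_{j+1}$. By Lemma 5, at most one flight crosses.

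*Step 3: counting.* Reflection exchanges left and right, so the side on which one flight ends determines the side on which the next starts. By Lemma 6(c), the prefix and the starting side determine the landing arc of a flight that does not cross.

An itinerary is therefore determined by $a_1$, the starting side of flight $1$, and the index and landing arc of the crossing flight, if there is one. Hence
$$N\le 2K\bigl(1+(n-1)K\bigr)\le2K^2n.\qquad∎$$

## 5. Proof of Theorem B

For a word $w$ of length $n$ and a homogeneous unstable curve $W$ over one arc, put
$$Z_w(W)=\sum_{U\text{ of type }w}\frac{|U|}{|W|}\left(\frac{|W|}{|F^nU|}\right)^q,\qquad [w]=\lim_{\delta\to0}\sup_{|W|<\delta}Z_w(W).$$
The empty word has value $1$. Extra cuts at vertices only increase the sum in Theorem B, and a short curve lies over at most two arcs. So the left side of Theorem B is at most $2\sum_{|w|=m}[w]$.

Suppose $F^n$ expands each piece $U$ by at least $\Lambda_U$. By Hölder's inequality, any family of pieces inside a subcurve $W'\subset W$ contributes at most
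$$\sum_U\left(\frac{|U|}{|W|}\right)^{1-q}\Lambda_U^{-q}\le\left(\frac{|W'|}{|W|}\right)^{1-q}\Bigl(\sum_U\Lambda_U^{-1}\Bigr)^q. \tag{6}$$

**One step.** We claim that
$$[\mathsf S],[\mathsf L]\le C,\qquad[\mathsf G]\le Ck_0^{-q}. \tag{7}$$
By (4), the piece of $W_b$ landing in $\mathbb H_0$ is expanded by at least $ct_b$. The piece landing in $\mathbb H_{\pm k}$ is expanded by at least $ct_bk^2$. Apply (6) inside each $W_b$ and use $\sum_{k\ge k_0}k^{-2}\le2/k_0$. It remains to show that
$$\sum_{b:\,W_b\ne\emptyset}\left(\frac{|W_b|}{|W|}\right)^{1-q}t_b^{-q}\le C.$$
We split this sum into three ranges.

- The range $t_b\le t_0+1$ has boundedly many terms, each at most $1$.
- By Lemma 4(a,b), the range $t_b>1/|W|$ contributes at most $C|W|^{q-1}\sum_{n\ge\lfloor1/|W|\rfloor}n^{q-2}\le C$.
- Let $b,b'$ lie in the remaining range, and be reached in directions $\theta,\theta'$. Lemma 3 gives
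$$c/t_b\le\operatorname{dist}(\theta,\Theta)\le\operatorname{dist}(\theta',\Theta)+C|W|\le C/t_{b'}.$$
So all these $t_b$ are comparable, and $\sum1/t_b\le C$ by Lemma 4(a). By Hölder's inequality, this range contributes at most $(\sum1/t_b)^q\le C$.

This proves (7).

**Concatenation.** We have
$$[ww']\le[w][w']. \tag{8}$$
To see this, let $U$ be an $n$-piece of type $w$, let $V=F^nU$, and let $U'\subset U$ be a piece of type $ww'$. By Lemma 4(c), the first $n$ images of $U$ shrink uniformly as $|W|\to0$. By (D),
$$|U'|/|U|=(1+o(1))\,|F^nU'|/|V|$$
uniformly. Thus the term of $U'$ in $Z_{ww'}(W)$ is $1+o(1)$ times the product of the term of $U$ in $Z_w(W)$ and the term of $F^nU'$ in $Z_{w'}(V)$. Summing gives (8).

**Runs of short steps.** Lemma 8, (3) and (6) give
$$[\mathsf S^n]\le C(n+1)\Lambda^{-qn}. \tag{9}$$

**Conclusion.** Given $m$ and $k_0$, choose $T$ by Lemma 7. By (7) and (8), the words containing $\mathsf G$ contribute at most $(3C)^mk_0^{-q}$. The only other words that occur are $\mathsf S^m$ and the $m$ words $\mathsf S^i\mathsf L\mathsf S^{m-1-i}$. By (7)–(9), these contribute at most $Cm^3\Lambda^{-qm}$. ∎

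## 6. Proof of Theorem A

Take $q=1/2$. Choose a large $m$ for which the first term in Theorem B is less than $1/2$. For all large $k_0$, the second term is also less than $1/2$. Then $F^m$ satisfies (H5), and the Chernov–Zhang criterion applies to it.

If $f$ is bounded and dynamically Hölder for $F$, then each $f\circ F^j$, $0\le j<m$, is bounded and dynamically Hölder for $F^m$. Write $n=km+j$ and apply the criterion to $f$ and $g\circ F^j$. This gives exponential decay of correlations for $F$.

The central limit theorem for $\sum_{j<m}f\circ F^j$ under $F^m$ gives the one for $f$ under $F$, because the corresponding centred Birkhoff sums differ by at most $2m\|f\|_\infty$. ∎

**Remark.** Among the standard properties (H1)–(H4), the power bound in (H2) is the one that involves the shape of the corridors. Here is a direct check that it needs neither (A1) nor (A2).

Let $x$ be at distance $d$ from the singularities of $F^m$, and let $I$ be the segment of slope $1$ and length $d$ centred at $x$. On $I$, the radius $R$ is comparable to $\cos\varphi$, so the proof of (4) applies to $I$ and its images. By (1), $\|DF\|\le C(1+\tau)/\cos\varphi_1$, and this bound varies by a bounded factor along each of $I,\dots,F^{m-1}I$. Lemma 4(c) now gives
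$$d\,\|D_xF^m\|=O(|F^mI|)=O\bigl(d^{\,4^{-m}}\bigr),$$
with constants depending on $m$ and $k_0$. This is the required bound, with $\beta=1-4^{-m}$.
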